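# Isochronous Hamiltonian centers of even degree: the Jarque–Villadelprat conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jarque–Villadelprat conjecture asserts that a real planar polynomial Hamiltonian system of even degree has no isochronous center. We give an explicit counterexample of degree 14, and counterexamples in every even degree $n\ge 80$. We also prove that the conjecture holds for $n\le 8$. Altogether we decide it in all but thirteen degrees.

## 1. Introduction

Let $H\in\mathbb R[x,y]$. The system
$$\dot x=H_y,\qquad \dot y=-H_x \tag{1}$$
has *degree* $n=\deg H-1$. A center is *isochronous* if all nearby orbits have the same period. The Hamiltonians $x^2+(y+x^k)^2$ give isochronous centers in every odd degree. Jarque and Villadelprat [JV] asked in 2002 whether any exist in even degree. The expected negative answer is known as the Jarque–Villadelprat conjecture [CP, Do].

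**Previous results.** The conjecture was known for $n=2$ (Loud [Lo]) and $n=4$ [JV]. In arbitrary degree it was proved for special classes:

- systems with homogeneous nonlinearities [CD, GGMM];
- systems whose nonlinear terms all have even degree [CRZ];
- the classes of Llibre–Romanovski [LR] and Cresson–Palafox [CP].

Gavrilov [Ga] introduced monodromy into the isochronicity problem. Dong and Yang [DY] used it to classify the complex isochronous systems with homogeneous nonlinearities. Dong [Do] showed that the top homogeneous part of an isochronous $H$ has a factor of multiplicity at least $(n+1)/2$, and related the conjecture to a question of Gavrilov. The known real examples, including those of [CMV, BLM], all have odd degree. To my knowledge, no even degree $n\ge6$ had been decided.

**Theorem 1.** *The polynomial of degree 15*
$$H=(x^3+xy)\Big[(x^6+x^4y-x)^2+(3x^6+3x^4y-x-2)^2\Big]$$
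*defines a system of degree 14 with an isochronous center of period $\pi/2$ at $(1,0)$.*

**Theorem 2.** *There is a system (1) of degree $n$ with an isochronous center for every even $n\ge10$ outside the set*
$$\mathcal S=\{10,12,16,18,22,28,30,36,40,42,52,66,78\}.$$

**Theorem 3.** *No system (1) of even degree $n\le8$ has an isochronous center.*

The thirteen degrees in $\mathcal S$ are not decided here. In each of them $n+1$ is prime. In particular, the least degree of a counterexample is 10, 12 or 14.

Theorems 1 and 2 are proved by elementary means in Sections 2 and 3. Theorem 3 is proved independently in Sections 4 and 5. It rests on a new obstruction, Theorem 5, which holds in every degree and needs no hypothesis on the other singularities of $H$.

## 2. The counterexample

At a center, $H$ has a strict local extremum, which we normalize to be a minimum with value $0$. Let $a(h)$ be the area enclosed by the small orbit $H=h$. By the coarea formula, the period of this orbit is $a'(h)$. Thus **the center is isochronous with period $T$ if and only if $a(h)=Th$** for small $h>0$.

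In the integrals below, $\{K\le h\}$ denotes the small component around the minimum under consideration. We first solve the problem for the area form $s\,ds\,dt$. We then send the line $s=0$, where this form vanishes, to infinity.

**Lemma 4.** *Let $K\in\mathbb R[s,t]$ be divisible by $t$ and of degree at most 2 in $s$. Suppose that $K$ has a nondegenerate local minimum, with value $0$, at a point where $s>0$, and that*
$$\iint_{K\le h}s\,ds\,dt=\Theta h\qquad\text{for small }h>0.$$
*Then, for all integers $e,l\ge1$,*
$$H(x,y)=K\big(x^{-e},\,x^{2e+1}(y+x^l)\big)$$
*is a polynomial, and (1) has an isochronous center of period $\Theta/e$. If the part of $K$ of highest degree in $t$ is a monomial $c\,s^kt^b$, then*
$$\deg H=b(2e+1+l)-ek.$$

*Proof.* Every monomial $s^it^j$ of $K$ has $i\le2$ and $j\ge1$. It becomes $x^{(2e+1)j-ei}(y+x^l)^j$. This is a polynomial of degree $j\mu-ei$, where $\mu=2e+1+l$. Since $\mu>2e$, the monomial $s^kt^b$ gives a strictly larger degree than all the others.

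The substitution is a diffeomorphism from $\{x>0\}$ onto $\{s>0\}$, and
$$s\,ds\wedge dt=x^{-e}\,(-e\,x^{-e-1}dx)\wedge x^{2e+1}dy=-e\,dx\wedge dy .$$
Hence $H$ has a nondegenerate minimum with $a(h)=\Theta h/e$. ∎

**The first family.** For an integer $m\ge1$ put
$$v=2ms+1-(2m+1)t^m,\qquad K_m=t\big[(t^m-1)^2+v^2\big].$$
As in the examples of [CMV], this is a sum of squares of algebraic functions:
$$K_m=P^2+Q^2,\qquad P=\sqrt t\,(t^m-1),\qquad Q=\sqrt t\,v .$$
We have
$$dP\wedge dQ=\tfrac12\big((2m+1)t^m-1\big)\,dt\wedge dv .$$
So $(P,Q)$ are local coordinates centered at $(s,t)=(1,1)$, and $K_m$ has a nondegenerate minimum there. Moreover,
$$s\,ds\,dt=\frac{v+\big((2m+1)t^m-1\big)}{4m^2}\,dv\,dt .$$
The region $\{K_m\le h\}$ is symmetric under $v\mapsto-v$, so the term $v$ integrates to zero. Therefore
$$\iint_{K_m\le h}s\,ds\,dt=\frac1{2m^2}\iint_{P^2+Q^2\le h}dP\,dQ=\frac{\pi h}{2m^2}.$$
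Lemma 4 applies with $b=2m+1$ and $k=0$. Taking $e=1$ gives isochronous Hamiltonians with
$$\deg H=(2m+1)(l+3),\qquad m,l\ge1. \tag{2}$$

**Proof of Theorem 1.** Take $m=e=1$ and $l=2$. Then $K_1=t[(t-1)^2+(2s+1-3t)^2]$, and $K_1(1/x,\,x^3y+x^5)$ is the stated polynomial. The point $(s,t)=(1,1)$ corresponds to $(x,y)=(1,0)$, and $\Theta=\pi/2$. ∎

## 3. All large degrees

Formula (2) covers every odd composite value of $\deg H$ except 9. To reach prime values, we construct a polynomial $K$ with $b=7$ and $k=2$.

Let $j=(\sqrt{201}-11)/10=0.3177\ldots$, so that $5j^2+11j-4=0$. Define the positive constants
$$\alpha=\frac{2j+1}{3},\qquad \beta=11-3j,\qquad \kappa=\frac1j-\alpha .$$
Define the following functions of a variable $w$:
$$D=(w^2+j)^2+\beta w^2=w^4+(11-j)w^2+j^2,$$
$$U=(w^2+j)(1+w)^3-(w+\alpha)D,\qquad G=\frac{w^2(1-w^2)}{D}.$$
Differentiation gives
$$G'=\frac{2wS}{D^2},\qquad\text{where } S=j^2-2j^2w^2-(12-j)w^4 .$$

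We need two identities. First, $\deg U\le4$, and $U^2\equiv(w^2+j)^2(1+w)^6\equiv-\beta w^2(1+w)^6$ modulo $D$. Hence
$$U^2+\beta w^2(1+w)^6=DV\quad\text{for a polynomial }V\text{ with }\deg V\le4. \tag{3}$$
Second,
$$\text{the even part of }(1+w)^3U\text{ is }\kappa S. \tag{4}$$
To check (4), write $W=w^2$. The even part in question is
$$(W+j)(W^3+15W^2+15W+1)-\big(W^2+(2j+4)W+\alpha\big)\big(W^2+(11-j)W+j^2\big).$$
The terms in $W^4$ and $W^3$ cancel. What remains is $c_0+c_1W+c_2W^2$, with
$$c_0=j-\alpha j^2=\kappa j^2,$$
$$c_1=1+15j-(2j+4)j^2-\alpha(11-j),$$
$$c_2=j^2-3j-29-\alpha .$$
Now (4) follows from
$$c_1+2c_0=-\tfrac23(j-1)(5j^2+11j-4)=0,$$
$$3j\big(c_2+(12-j)\kappa\big)=(j-9)(5j^2+11j-4)=0 .$$

**The polynomial $K$.** Put
$$w=\frac{1-t}{1+t},\qquad z=\frac{1+t}{2}=\frac1{1+w},$$
so that $t=z^2(1-w^2)$ and $dt=-2z^2dw$. If $F$ is a polynomial of degree at most 4, then $z^4F(w)$ is a polynomial in $t$ of degree at most 4, whose coefficient of $t^4$ is $F(-1)/16$. Hence
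$$K(s,t)=t\,z^4\big(z^2D(w)\,s^2-2z\,U(w)\,s+V(w)\big)$$
is a polynomial divisible by $t$. Since $D(-1)>0$, its part of highest degree in $t$ is a nonzero multiple of $s^2t^7$.

Completing the square and using (3), we get
$$K=A\,(s-s_0)^2+\beta G,\qquad A=z^8(1-w^2)D,\qquad s_0=\frac{U}{zD}.$$
So $K$ has a nondegenerate minimum, with value $0$, at $w=0$, $s=U(0)/j^2=\kappa>0$.

Integrate first in $s$, over the interval with midpoint $s_0$ and half-length $\sqrt{(h-\beta G)/A}$. This gives
$$\iint_{K\le h}s\,ds\,dt=4\int_{\beta G\le h}\frac{(1+w)^3U}{D^{3/2}\sqrt{1-w^2}}\,\sqrt{h-\beta G}\;dw .$$
The functions $D$ and $G$ are even, so by (4) we may replace $(1+w)^3U$ by $\kappa S$. The function $r=w\sqrt{(1-w^2)/D}$ satisfies $r^2=G$ and $r'=S/(D^{3/2}\sqrt{1-w^2})$. Therefore
$$\iint_{K\le h}s\,ds\,dt=4\kappa\int_{\beta r^2\le h}\sqrt{h-\beta r^2}\;dr=\frac{2\pi\kappa}{\sqrt\beta}\,h .$$

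**Proof of Theorem 2.** Apply Lemma 4 to this $K$ with $e=1+p$ and $l=2+2q$, where $p,q\ge0$ are integers. We obtain isochronous Hamiltonians of degree
$$33+2(6p+7q).$$
Every integer $\ge30$ has the form $6p+7q$, so this covers every odd degree $\ge93$. It also covers the primes $47,59,61,71,73,83,89$.

Together with (2), the only odd values $\deg H\ge11$ not obtained are
$$11,\ 13,\ 17,\ 19,\ 23,\ 29,\ 31,\ 37,\ 41,\ 43,\ 53,\ 67,\ 79.$$
These correspond to $n\in\mathcal S$. ∎

## 4. An obstruction in every degree

The notation of Sections 2 and 3 is no longer needed. Let (1) have an isochronous center $O$ of period $T$, normalized as before. The minimum at $O$ is nondegenerate. Otherwise $H\le c(x^2+|y|^3)$ near $O$ in suitable affine coordinates, and then $a(h)\ge c'h^{5/6}$.

Let $L_h=\{H=h\}\subset\mathbb C^2$, and let $\omega=dx/H_y$ be the time form on $L_h$. For $h$ outside a finite set, the smooth completions $\overline L_h$ form a smooth projective family, and monodromy permutes the *punctures* $\overline L_h\setminus L_h$.

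Fix a small $h>0$. Call a monodromy orbit $E$ of punctures an *end*, and put
$$r_E=\sum_{p\in E}\operatorname{Res}_p\omega .$$
Complex conjugation permutes the ends, and $r_{\bar E}=\overline{r_E}$.

**Theorem 5.**

(a) *$H=f\bar fR$, where $R\in\mathbb R[x,y]$, the polynomial $f\in\mathbb C[x,y]$ is irreducible, and the curves $f=0$ and $\bar f=0$ cross transversally at $O$.*

(b) *There is an end $E$ with $r_E\notin\mathbb R$. In particular, $r_E\ne0$ and $\bar E\ne E$.*

*Proof.* As in [Ga, DY], we continue the constant period analytically. Let $M=H_1(L_h,\mathbb Q)$ and $\overline M=H_1(\overline L_h,\mathbb Q)$. The natural map $\iota:M\to\overline M$ is onto, and its kernel is spanned by small loops around the punctures. The intersection form on $M$ is pulled back from the nondegenerate form on $\overline M$. Let $\gamma\in M$ be the real orbit, which is the vanishing cycle at $O$. Let $\tau$ be the monodromy around $h=0$.

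We use two standard results.

1. The monodromy representation on the rational homology of the fibers of a smooth projective family over a smooth connected algebraic variety is semisimple [De, Théorème 4.2.6]. So $\overline M$ is semisimple.

2. By semistable reduction and the Picard–Lefschetz formula [BHPV, Chapter III], some power $\tau^k$ is a product of Dehn twists, all in the same direction, about disjoint circles $\delta_i\subset L_h$. Here the punctures are treated as marked points. The reduction can be made keeping the node $O$, so $\gamma$ is one of the $\delta_i$. With the appropriate sign convention, $N=\tau^k-1$ satisfies
$$Nu=\sum_i m_i\langle u,\delta_i\rangle\delta_i,\qquad m_i>0 .$$

Since $\langle u,Nu\rangle=\sum m_i\langle u,\delta_i\rangle^2$, we have
$$\iota Nu=0\iff \langle u,\delta_i\rangle=0\text{ for all }i\iff Nu=0. \tag{5}$$
By a dimension count, the image of $\iota N$ is the span of the $\iota\delta_i$.

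Let $\Lambda\subset M$ be the span of the monodromy orbit of $\gamma$, and let $\ell(u)=\int_u\omega$. By isochronicity, $\ell$ equals $T$ on the whole orbit. So $\ell|_\Lambda$ is monodromy invariant, and $\ell(N\Lambda)=0$. We claim that
$$\iota Nu\in\iota\Lambda\ \Longrightarrow\ Nu\in N\Lambda. \tag{6}$$
Indeed, choose an invariant complement $Z$ of $\iota\Lambda$ in $\overline M$. Write $u=u_1+u_2$ with $u_1\in\Lambda$ and $\iota u_2\in Z$. Then $\iota Nu_2\in Z\cap\iota\Lambda=0$, so $Nu_2=0$ by (5).

(a) The curve $L_0$ has two transversal, complex conjugate branches at $O$. Suppose that they lie on the same irreducible component. This component is reduced, so it contains only finitely many critical points of $H$. It therefore contains a loop that leaves $O$ along one branch, returns along the other, and avoids all other critical points.

This loop deforms to a cycle $u\in M$ with $\tau u=u\pm\gamma$, by the local Picard–Lefschetz formula. So $Nu=\pm k\gamma$, and (6) gives $\gamma\in N\Lambda$. Then $T=\ell(\gamma)=0$, which is absurd. The branches therefore lie on distinct conjugate components, which proves (a).

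(b) Since $\iota\gamma$ is in the image of $\iota N$, we can write $\gamma=Nu+c$ with $c\in\ker\iota$. By (6), $c\in\Lambda$ and $\ell(c)=T$. Monodromy acts on $\ker\iota$ through a finite group of permutations of the punctures. Averaging $c$ over this group does not change $\ell(c)$. Hence
$$T=2\pi i\sum_E c_E\,r_E\qquad\text{with }c_E\in\mathbb Q .$$
As $T$ is real and nonzero, some $r_E$ is not real. ∎

## 5. Proof of Theorem 3

Suppose that $\deg H\le9$ is odd and that $O$ is an isochronous center. Then $H$ is unbounded above and below on $\mathbb R^2$. Fix $E$ as in Theorem 5(b), and a puncture $p\in E$ at which $\omega$ has a pole. Since $r_E$ is analytic in $h$, we may take $h$ generic.

We shall use real polynomial changes of coordinates with Jacobian $\pm1$. These preserve $\omega$ up to sign.

### 5.1. Puiseux expansions

In any such coordinates, write $H=C(x)y^b+\cdots$, where $b=\deg_yH$. Put $\xi=x$ if $x(p)=\infty$, and $\xi=1/(x-a)$ if $x(p)=a\in\mathbb C$. We use Puiseux series in decreasing powers of $\xi$, and write $\deg_\xi$ for the leading exponent. Factor
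$$H=C(x)\prod_{j=1}^b(y-y_j).$$

The expansion $y=\varphi$ of $L_h$ at $p$ has coefficients algebraic in $h$. They are not all constant, because $H(x,\varphi)=h$. So
$$\varphi=\psi+\eta_0(h)\,\xi^\lambda+\text{lower terms},$$
where $\eta_0$ is nonconstant, and $\psi$ is a finite sum with constant coefficients and exponents $>\lambda$. The $y_j$ do not depend on $h$, so taking degrees in $H(x,\varphi)=h$ gives
$$\deg_\xi C+\sum_jk_j=0,\qquad k_j:=\deg_\xi(\varphi-y_j)=\max\{\lambda,\deg_\xi(\psi-y_j)\}. \tag{7}$$

It follows that
$$H(x,\psi+\eta\xi^\lambda)=g(\eta)+\text{negative powers of }\xi,$$
where $g\in\mathbb C[\eta]$ satisfies $g(\eta_0)=h$. The degree of $g$ is the number of $j$ with $k_j=\lambda$, so this number is at least 1. At $p$ we have $\omega=\xi^\lambda\big(1/g'(\eta_0)+\cdots\big)dx$. Since $\omega$ has a pole there,
$$\lambda\ge-1\ \text{ if }x(p)=\infty,\qquad \lambda\ge1\ \text{ if }x(p)\in\mathbb C. \tag{8}$$

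Each root of $g(\eta)=h$ extends uniquely to an expansion of $L_h$, and monodromy permutes these roots transitively. Hence
$$\text{every puncture over }x(p)\text{ with an expansion }\psi+O(\xi^\lambda)\text{ belongs to }E. \tag{9}$$

### 5.2. Choice of coordinates

The next lemma is a Newton polygon reduction of the kind used for the plane Jacobian problem. Inequality (10) in its proof is a weighted version of the multiplicity bound in [Do].

**Lemma 6.** *There are coordinates in which $x(p)$ is finite and either $\deg C\le4$ or $\deg C+b\le9$.*

*Proof.* Suppose that both $x$ and $y$ have poles at $p$. Exchange them if necessary so that $\rho=\deg_x\varphi\ge1$, and write $\rho=q/r$ in lowest terms. Give $(x,y)$ the weights $(1,\rho)$. The weighted degree of $H$ is
$$w=\deg C+\sum_j\max\{\rho,\deg_xy_j\}>0.$$
Comparison with (7) shows that $\lambda<\rho$. So $\varphi=cx^\rho+\cdots$ with a constant $c\ne0$. Let $m$ be the number of $y_j$ with this same leading term. For all other $j$ we have $k_j=\max\{\rho,\deg_xy_j\}$. Thus (7) and (8) give
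$$0<w\le m(\rho-\lambda)\le m(\rho+1). \tag{10}$$

The weighted leading form of $H$ contains the factor $y^r-c^rx^q$ with multiplicity exactly $m$. Hence $qm\le w$, and so $q\le q/r+1$. Since $q\ge r$ are coprime, this forces $r=1$.

If $c\notin\mathbb R$, then $(y-\bar cx^q)^m$ is also a factor, and (10) forces $q=1$ and $w=2m$. The top homogeneous part of $H$ is then definite, so $H$ is bounded on one side. This is impossible, so $c$ is real.

Replace $y$ by $y-cx^q$. This lowers the pole order of $y$ at $p$. After finitely many such steps one coordinate is finite at $p$, and we call it $x$.

It remains to bound $\deg C$. Immediately after a step, $H$ contains the monomial $x^{w-qm}y^m$, and all its monomials have $(1,q)$-weight at most $w$. Consequently, for $0\le\rho'<q$, its $(1,\rho')$-leading form has degree at most $m$ in $y$. This shows that $m$ does not increase from one step to the next. Taking $\rho'=0$ after the last step shows that the final $\deg C$ is at most $m$.

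If no step has $q\ge2$, the total degree is unchanged, so $\deg C+b\le9$. Otherwise, at the first step with $q\ge2$ we have $qm\le9$. Then $m\le4$, and so $\deg C\le4$. ∎

From now on we use these coordinates. Put $a=x(p)$, and let $x_0$ be the abscissa of $O$. By (7) and (8),
$$\operatorname{ord}_aC=\sum_{j=1}^bk_j,\qquad k_j\ge\lambda\ge1. \tag{11}$$
The factor $f$ in Theorem 5(a) involves $y$, by transversality. So $b\ge2$.

**Lemma 7.** *Either $b=2$, or $b=3$ with $a\in\mathbb R$ and $\psi\ne\bar\psi$.*

*Proof.* Let $b\ge3$, and suppose first that $a\notin\mathbb R$. Then $\deg C\ge2\operatorname{ord}_aC\ge2b$. Lemma 6 forces $b=3$ and $k_1=k_2=k_3=\lambda=1$. So $\deg g=3$, and by (9) all three roots $\varphi_i$ of $H(x,\cdot)=h$ over $x=a$ define punctures in $E$. Thus
$$r_E=\operatorname{Res}_{x=a}\sum_i\frac{dx}{H_y(x,\varphi_i)}=0,$$
because the reciprocals of the derivative of a cubic at its three simple roots sum to zero. This contradiction shows that $a\in\mathbb R$.

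Let $\nu$ be the number of determinations of $\psi$, that is, the least common denominator of its exponents. By (9) and $\bar E\ne E$, the series $\bar\psi$ is not one of them. The family $(y_j)$ is stable under conjugation and under change of determination. So each of the $2\nu$ determinations of $\psi$ and $\bar\psi$ agrees with some $y_j$ up to $O(\xi^\lambda)$. Hence $2\nu\le b$, some $k_j$ exceeds $\lambda$, and $\operatorname{ord}_aC>b$.

If $b\ge4$, Lemma 6 now forces $b=4$ and $\operatorname{ord}_aC=5$. There are two cases.

- If $\nu=2$, then three of the $k_j$ are at least $3/2$. So $\sum k_j\ge11/2$.
- If $\nu=1$, then $\deg_\xi(\psi-\bar\psi)\ge2$. Each $y_j$ differs from at least one of $\psi,\bar\psi$ in degree $\ge2$. By conjugation symmetry, at least two of the $k_j$ are $\ge2$. So $\sum k_j\ge6$.

Both cases contradict (11). ∎

In both remaining cases $f=f_1(x)y+f_0(x)$, with $f_0$ and $f_1$ coprime. Write
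$$-f_0/f_1=u+iv,\qquad u,v\in\mathbb R(x).$$
Here $v\not\equiv0$, because $f$ and $\bar f$ define different curves.

### 5.3. The period annulus

Let $\mathcal D$ be the union of $O$ and its maximal annulus of periodic orbits, and let $H(\mathcal D)=[0,h_0)$. By analyticity, all these orbits have period $T$. We use four properties of $\mathcal D$.

(i) For $h<h_0$, the set $\mathcal D\cap\{H\le h\}$ is a compact disc. It shrinks to $O$ as $h\to0$.

(ii) $h_0<\infty$. Otherwise $\mathcal D$ would be both open and closed, by (i), and then $H\ge0$ on $\mathbb R^2$.

(iii) $\mathcal D$ is unbounded. Otherwise, by maximality, its boundary would contain a critical point. The orbits passing near that point would have arbitrarily large periods.

(iv) Every point of $\mathcal D$ is joined, by a vertical segment inside $\mathcal D$, to a local minimum of $H(x,\cdot)$. This follows from (i).

Let the interval $I$ be the projection of $\mathcal D$ to the $x$-axis.

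### 5.4. The case $b=2$

Here $R=R(x)$, $C=R|f_1|^2$, and
$$H=C(y-u)^2+G,\qquad G=Cv^2.$$
In the original coordinates $H=f\bar fR$ has odd degree, so $R(x)$ has odd degree in $x$. Hence the rational function $G$ has odd degree, and $|G|$ tends to $0$ or to $\infty$ as $|x|\to\infty$.

For $x\in I$ with $C(x)\ne0$, property (iv) gives $(x,u(x))\in\mathcal D$. So $0\le G(x)<h_0$. By (i), these values are bounded away from $0$ when $x$ stays away from $x_0$. It follows that $I$ is bounded.

By (ii) and (iii), $C$ must then vanish somewhere on $\bar I$. Note that $C(x_0)>0$, and let $x_1\in\bar I$ be a zero of $C$ nearest to $x_0$. If $f_1(x_1)\ne0$, then $G(x_1)=0$, which we have just excluded. So $f_1(x_1)=0$, and $x_1$ is a multiple zero of $C$.

On the part of $\mathcal D$ between $x=x_0$ and $x=x_1$, we therefore have
$$\dot x^2=4C\,(H-G)\le4h_0C\le \text{const}\cdot(x-x_1)^2 .$$
Every periodic orbit in $\mathcal D$ crosses the line $x=x_0$, and these orbits come arbitrarily close to the line $x=x_1$. By the inequality, this takes arbitrarily long. That contradicts isochronicity.

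### 5.5. The case $b=3$

Here $R$ has degree 1 in $y$. The roots of $H$ are $y_1=u+iv$, $y_2=u-iv$ and $y_3\in\mathbb R(x)$. Since $\psi$ is not real, we may assume that $y_1=\psi+O(\xi^\lambda)$. Then
$$k_1=\lambda,\qquad k_2=\deg_\xi v>\lambda,\qquad k_3=\deg_\xi(y_1-y_3)\ge k_2 .$$
The numbers $k_2$ and $k_3$ are integers, and so is $\lambda$, by (11). Hence $\operatorname{ord}_aC\ge5$, and Lemma 6 gives $\deg C\le6$. This forces
$$\lambda=1,\qquad k_2=2,\qquad \operatorname{ord}_aC=3+k_3 .$$

Since $f_1\bar f_1$ divides $C$ and $\deg C-\operatorname{ord}_aC\le1$, the only zero of $f_1$ is $a$. So $u$ and $v$ have no other finite poles, and $v=\Delta(x)/(x-a)^2$ for a polynomial $\Delta$. We have $f(a,y)=f_0(a)\neq0$ and $f(O)=0$. Hence $x_0\ne a$ and $v(x_0)=0$, so $\Delta$ is nonconstant.

Consider the function
$$\Phi(x)=|C|\,v^2\,|y_1-y_3|$$
of real $x$. As $x\to a$, it is comparable to $|x-a|^{(3+k_3)-4-k_3}=|x-a|^{-1}$. For large $|x|$ we have $\Phi\ge|C||v|^3\ge\text{const}\cdot|x|^{2}$. Thus $\Phi\to\infty$ in both limits.

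Let $x\in I$ with $x\ne x_0$ and $C(x)\ne0$. Let $(x,y_*)\in\mathcal D$ be a local minimum of $H(x,\cdot)$. At this point $(\log H)_y=0$ and $(\log H)_{yy}\ge0$, that is,
$$\frac1{y_*-y_3}+\frac{2(y_*-u)}{|y_*-y_1|^2}=0,\qquad \frac{2\big(v^2-(y_*-u)^2\big)}{|y_*-y_1|^4}\ge\frac1{(y_*-y_3)^2}. \tag{12}$$
The equality gives $|y_*-y_1|\le2|y_*-y_3|$, and hence $|y_1-y_3|\le3|y_*-y_3|$. Therefore
$$h_0>H(x,y_*)=|C|\,|y_*-y_1|^2\,|y_*-y_3|\ge\Phi(x)/3 .$$
So $\bar I$ is compact and does not contain $a$. The inequality in (12) gives $|y_*-u|\le|v|$, so all these minima $y_*$ lie in a bounded set.

By (iii) and (iv), $\mathcal D$ contains vertical segments that start at such minima and have lengths tending to infinity. After passing to a subsequence, they converge to a vertical half-line over some $x_1\in\bar I$. The polynomial $H(x_1,\cdot)$ is bounded on this half-line, so it is constant. It is divisible by the nonconstant polynomial $f(x_1,\cdot)$, so it is zero.

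The values of $H$ at the starting points of the segments therefore tend to $0$. By (i), these points tend to $O$, so $x_1=x_0$. Then $H$ vanishes on the vertical line through its strict minimum $O$, a contradiction. This completes the proof of Theorem 3. ∎
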